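\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bS}{\overline{\mathcal{S}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hf}{\widehat{f}}
\newcommand{\hg}{\widehat{g}}
\newcommand{\hx}{\widehat{x}}

\title{Optimal Regret Bounds for \\ Prediction with Sleeping Experts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines the optimal regret in prediction with sleeping experts. Each expert
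gives advice in some rounds only, and the forecaster is compared with it on those rounds.
The standard bounds grow with the logarithm of the number of experts. We show that, if
the forecaster knows which experts can be awake together, then the optimal regret is
given by the independence polynomial of the graph of these overlaps. For a mixable loss
on a finite outcome space, with mixability constant $\eta$, regrets $\rho_1,\ldots,\rho_N$
can be guaranteed if and only if $(e^{-\eta\rho_1},\ldots,e^{-\eta\rho_N})$ lies in the
closure of Shearer's region for the Lov\'asz local lemma. For the logarithmic loss and a
graph of maximum degree $\Delta$, the minimax regret is therefore $(1+o(1))\ln\Delta$,
whatever the number of experts. The same region gives the optimal constants in
second-order bounds for linear payoffs. We also obtain second-order bounds that need no
tuning, and a polynomial-time forecaster whose dependence on the number of experts is
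doubly logarithmic.
\end{abstract}

\section{Introduction}

In prediction with expert advice it is often unnatural to ask every expert for an opinion
in every round. A rule may apply to one part of the input space, a model may be trained
for one population, and a predictor may be meant for one period of time. The model of
\emph{sleeping experts}, or specialists, of \citet{Blu97} and \citet{FSSW97} covers these
cases. Only some experts are awake in each round, and the regret against an expert is
counted on the rounds in which that expert is awake. This model underlies much of the
work on adaptive regret \citep{AKCV16} and on guarantees that hold for each of many
overlapping groups \citep{BL20,SCGS26}.

For the logarithmic loss and $N$ experts, \citet{FSSW97} guarantee a regret of $\ln N$
against every expert. The same logarithm appears in the later refinements that we review
in Section~\ref{s:overview}, and it cannot be avoided when all experts may be awake at
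once. In many applications, however, $N$ is large because there are many regions, groups
or periods, while each expert can meet only a few others. If the experts form separate
teams that never meet, each team can be handled on its own and $N$ plays no role. Once
the teams overlap, even along a path, regret can be carried from one team to the next,
and the forecaster of Freund et al.\ again loses $\ln N$.

This raises the problem of finding the optimal regret for a given pattern of overlaps. To
our knowledge it has been solved in two cases only. When all experts are always awake,
the aggregating algorithm is optimal \citep{Vov98,Vov99}. When the comparisons are made on
intervals of time, \citet{AKCV16} showed that the fixed share algorithm is optimal for
the mix loss, an abstract form of the logarithmic loss.

In this paper we solve the problem for every family of possible awake sets. The answer
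depends only on the graph that joins two experts when they can be awake together. The
regret vectors that can be guaranteed correspond exactly to the points of the closure of
\emph{Shearer's region} of this graph. \citet{She85} introduced this region as the
optimal form of the local lemma of \citet{EL75}. For the complete graph it is the set of
weights whose sum is less than one, so our result extends the familiar condition that a
prior must sum to at most one. On a path of any length, the optimal regret for the
logarithmic loss is less than $\ln 4$.

Our forecaster keeps the usual multiplicative weights. What it holds constant is the
value of the independence polynomial at these weights, rather than their sum. For this we
use an idea of \citet{CCY26}, who keep a vector of risks inside Shearer's region
throughout a Maker--Breaker game. The lower bounds come from a martingale argument. It
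shows that the weights of \emph{any} forecaster can be driven to a limit supported on an
independent set, while the expected value of the polynomial stays fixed.

\section{An overview of the results}
\label{s:overview}

We consider two kinds of guarantees: constant bounds for mixable losses, and second-order
bounds for linear payoffs. We fix the notation first, and then compare the known bounds
of each kind with the new ones.

The set of experts is $[N]=\{1,\ldots,N\}$. A family $\cA$ of nonempty subsets of $[N]$ is
given, and the forecaster knows it. Round $t=1,2,\ldots$ begins when the environment
announces the set $A_t\in\cA$ of awake experts. The \emph{overlap graph} $G$ joins two
distinct experts if some member of $\cA$ contains both. Thus every $A_t$ is a clique of
$G$. We write $\Gamma(i)$ for the set consisting of $i$ and its neighbors, and $\Delta$
for the maximum degree of $G$. For $U\subseteq[N]$ and $w\in\R^N$, let
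\[
Z_U(w)=\sum_{\substack{I\subseteq U\\ I\text{ independent in }G}}(-1)^{|I|}\prod_{i\in I}w_i~,
\qquad Z=Z_{[N]}~.
\]
Shearer's region is
\[
\cS=\bigl\{w\in[0,\infty)^N \,:\, Z_U(w)>0\text{ for all }U\subseteq[N]\bigr\}~,
\]
and $\bS$ is its closure. Let $\one=(1,\ldots,1)$. We denote by $\lambda(G)$ the smallest
positive root of $z\mapsto Z(z\one)$, which exists by Lemma~\ref{l:region} below, and put
\[
\Lambda(G)=\ln\frac{1}{\lambda(G)}~.
\]
For the complete graph $Z(w)=1-w_1-\cdots-w_N$ and $\Lambda(G)=\ln N$. Exponentials of
vectors are taken coordinatewise.

\subsection{Mixable losses: constant regret bounds}
\label{s:ovmix}

A \emph{loss game} is given by a set $\cD$ of predictions, a set $\cY$ of outcomes and a
function $\ell:\cD\times\cY\to\R$. In round $t$ each expert $i\in A_t$ gives advice
$f_{i,t}\in\cD$, the forecaster predicts $\hf_t\in\cD$, and the environment chooses
$y_t\in\cY$. The regret against expert $i$ is
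\[
R_{i,n}=\sum_{t\le n\,:\,i\in A_t}\bigl(\ell(\hf_t,y_t)-\ell(f_{i,t},y_t)\bigr)~.
\]
A vector $\rho\in\R^N$ is \emph{achievable} if some forecaster guarantees
$R_{i,n}\le\rho_i$ for all $i$, all $n\ge0$ and all plays of the environment. The loss is
\emph{$\eta$-mixable} if, for any finitely many predictions $f_i$ and any probability
vector $q$, there is an $f\in\cD$ with
\begin{equation}
\label{e:mixable}
e^{-\eta\ell(f,y)}\ge\sum_i q_i\,e^{-\eta\ell(f_i,y)}\qquad\text{for all }y\in\cY~.
\end{equation}
The largest such $\eta$ is $1$ for the logarithmic loss and $2$ for the square loss with
$\cD=[0,1]$ and $\cY=\{0,1\}$.

\citet{FSSW97}, and \citet{CV09} for general mixable losses, showed that $\rho$ is
achievable when $\sum_i e^{-\eta\rho_i}\le1$. Under this condition some $\rho_i$ is at
least $(\ln N)/\eta$. One can remove $N$ by running a separate forecaster for each
possible awake set. This gives $\rho_i=\sum_{A\in\cA:\,i\in A}(\ln|A|)/\eta$, which is
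linear in the degree when experts wake in pairs and can be exponential in the degree
otherwise.

Our main result, Theorem~\ref{t:main}, states that for a finite outcome space and the
largest admissible $\eta$,
\[
\rho\text{ is achievable}\iff e^{-\eta\rho}\in\bS~.
\]
The minimax regret is thus exactly $\Lambda(G)/\eta$. Corollary~\ref{c:degree} shows that,
for every graph with $\Delta\ge3$,
\[
\ln\Delta-\ln\ln\Delta\le\Lambda(G)\le1+\ln(\Delta+1)~.
\]

\subsection{Linear payoffs: second-order regret bounds}
\label{s:ovlin}

In the \emph{linear game} the forecaster chooses a probability vector $p_t$ on $A_t$. The
environment then reveals real payoffs $x_{i,t}$ for $i\in A_t$, any two of which differ by
at most $1$, and the forecaster earns $\hx_t=\sum_{i\in A_t}p_{i,t}x_{i,t}$. Let
$r_{i,t}=x_{i,t}-\hx_t$ if $i\in A_t$, and $r_{i,t}=0$ otherwise. We put
\[
R_{i,n}=\sum_{t=1}^n r_{i,t}~,\qquad Q_{i,n}=\sum_{t=1}^n r_{i,t}^2~.
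\]
Note that $Q_{i,n}$ is at most the number of rounds in which $i$ has been awake.

\citet{BM07} gave first-order bounds for this game. \citet{GSE14} obtained a regret of
order $\sqrt{Q_{i,n}\ln N}+\ln N$, up to terms doubly logarithmic in $n$. Related bounds
are due to \citet{LS15} and \citet{KE15}. These results allow a prior on the experts, but
the prior must sum to one, so $\ln N$ remains in the bound of some expert.

We replace $\ln N$ by $\Lambda(G)$ and show that nothing smaller is possible. For
$0<b<1/4$, the least $a$ for which one can guarantee $R_{i,n}\le a+b\,Q_{i,n}$ for all $i$
and $n$ satisfies
\[
\Bigl|\,a-\frac{\Lambda(G)}{2b}\,\Bigr|\le\Lambda(G)
\]
(Theorems~\ref{t:fixed} and~\ref{t:lowerlin}). Without any tuning we obtain a regret of
order
\[
\sqrt{Q_{i,n}L}+L~,\qquad L=\Lambda(G)+\ln\ln(3+Q_{i,n})
\]
(Theorem~\ref{t:adaptive}). These forecasters evaluate independence polynomials, and we
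have no efficient way to do so for a general graph. Theorem~\ref{t:fast} gives a
polynomial-time forecaster in which $\Lambda(G)$ is replaced by
$O(\ln\Delta+\ln\ln N)$.

\section{A new forecaster for sleeping experts}
\label{s:upper}

All our upper bounds are derived from one auxiliary game, the \emph{betting game}. In
round $t$, after seeing $A_t$, the player chooses a probability vector $q_t$ on $A_t$.
The environment then chooses gains $g_{i,t}>0$ for $i\in A_t$. Let
\[
\hg_t=\sum_{i\in A_t}q_{i,t}\,g_{i,t}~,\qquad
W_{i,n}=\prod_{t\le n\,:\,i\in A_t}\frac{g_{i,t}}{\hg_t}~.
\]
We call $W_{i,n}$ the \emph{wealth} of expert $i$. The player wants to keep every wealth
bounded.

We need three standard properties of Shearer's region; see \citet{SS05}. The proofs are
short and we include them.

\begin{lemma}
\label{l:region}
\begin{enumerate}
\item[(a)] If $w\in\cS$, $w'\in[0,\infty)^N$, and $Z$ is positive on the segment from $w$
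to $w'$, then $w'\in\cS$.
\item[(b)] If $w\in\cS$ and $0\le w'\le w$ coordinatewise, then $w'\in\cS$. Hence a vector
$w\ge0$ lies in $\bS$ if and only if $sw\in\cS$ for all $0\le s<1$.
\item[(c)] The root $\lambda(G)$ exists. For $z\ge0$, we have $z\one\in\bS$ if and only if
$z\le\lambda(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Splitting the independent sets according to whether they contain $i$ gives
\begin{equation}
\label{e:rec}
Z_{U\cup\{i\}}(w)=Z_U(w)-w_i\,Z_{U\setminus\Gamma(i)}(w)\qquad\text{for }i\notin U~.
\end{equation}
Suppose that (a) fails, and let $w^*$ be the first point of the segment outside $\cS$.
All the numbers $Z_U(w^*)$ are nonnegative, and one of them is zero. By~\eqref{e:rec}
they are nonincreasing in $U$. Hence $Z(w^*)=0$, a contradiction.

By~\eqref{e:rec}, at a point of $\cS$ the polynomial $Z$ is an affine function of $w_i$
with negative slope. So (a) allows us to lower the coordinates one at a time, which
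proves the first claim of (b). If $w\in\bS$ and $s<1$, then $sw\le w''$ for every
$w''\in\cS$ close enough to $w$, and so $sw\in\cS$. The converse is clear.

Since $0\in\cS$, parts (a) and (b) show that $z\one\in\cS$ if and only if $Z(s\one)>0$ for
all $0\le s\le z$. As $Z_{\{1\}}(\one)=0$, we have $\one\notin\cS$. This gives (c).
\end{proof}

Our basic strategy, called $\texttt{shearer}(w)$, takes as input a vector $w\in\cS$ with
positive coordinates. It maintains the weight vector $w_t$ with coordinates
$w_{i,t}=w_iW_{i,t-1}$. In round $t$ it plays
\begin{equation}
\label{e:alg}
q_{i,t}=\frac{w_{i,t}\,Z_{[N]\setminus\Gamma(i)}(w_t)}
{\sum_{j\in A_t}w_{j,t}\,Z_{[N]\setminus\Gamma(j)}(w_t)}\qquad\text{for }i\in A_t~.
\end{equation}
On the complete graph this is the rule $q_{i,t}\propto w_{i,t}$ of \citet{FSSW97}. The
next lemma shows that~\eqref{e:alg} is always well defined. It is a version of the clique
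argument of \citet{CCY26}.

\begin{lemma}
\label{l:invariant}
Under $\texttt{\upshape shearer}(w)$ we have $w_t\in\cS$ and $Z(w_t)=Z(w)$ for all $t$.
\end{lemma}

\begin{proof}
Assume that $w_t\in\cS$, so that every $q_{i,t}$ is positive. An independent set contains
at most one member of the clique $A_t$. Therefore, for all $z\in\R^N$,
\begin{equation}
\label{e:affine}
Z(z)=Z_{[N]\setminus A_t}(z)-\sum_{i\in A_t}z_i\,Z_{[N]\setminus\Gamma(i)}(z)~.
\end{equation}
Since $A_t\subseteq\Gamma(i)$ for $i\in A_t$, none of the polynomials $Z_U$ on the
right-hand side involves a coordinate in $A_t$. So $Z$ is affine in these coordinates,
which are the only ones that change in round $t$. Passing from $w_t$ to $w_{t+1}$
multiplies the sum in~\eqref{e:affine} by $\sum_{i\in A_t}q_{i,t}g_{i,t}/\hg_t=1$. Hence
$Z$ is constant and positive on the segment from $w_t$ to $w_{t+1}$, and
Lemma~\ref{l:region}(a) gives $w_{t+1}\in\cS$.
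\end{proof}

\begin{theorem}
\label{t:betting}
For every $w\in\bS$ with positive coordinates, there is a betting strategy such that
$W_{i,n}\le1/w_i$ for all $i$ and $n$. If $w\in\cS$, then $\texttt{\upshape shearer}(w)$
is such a strategy.
\end{theorem}

\begin{proof}
If $w\in\cS$, Lemma~\ref{l:invariant} gives $1-w_iW_{i,n}=Z_{\{i\}}(w_{n+1})>0$.

The boundary case follows by compactness. A strategy assigns to each history
$(A_1,g_1,\ldots,A_{t-1},g_{t-1},A_t)$ a point of the simplex on $A_t$. The strategies thus
form a compact space in the product topology. For each fixed history, $W_{i,n}$ is a
continuous function of the strategy. For $0<s<1$, the set of strategies that guarantee
$W_{i,n}\le1/(sw_i)$ for all $i$ and $n$ is therefore closed. It contains
$\texttt{shearer}(sw)$, and it shrinks as $s$ increases. So these sets have a common
point.
\end{proof}

\subsection{Mixable losses}

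\begin{corollary}
\label{c:mixable}
If the loss is $\eta$-mixable and $e^{-\eta\rho}\in\bS$, then $\rho$ is achievable.
\end{corollary}

\begin{proof}
Run the strategy of Theorem~\ref{t:betting} for $w=e^{-\eta\rho}$, with the gains
$g_{i,t}=e^{-\eta\ell(f_{i,t},y_t)}$. In round $t$, predict the $\hf_t$ given
by~\eqref{e:mixable} for the weights $q_t$. Then $e^{-\eta\ell(\hf_t,y_t)}\ge\hg_t$, and
hence $\eta R_{i,n}\le\ln W_{i,n}\le\eta\rho_i$.
\end{proof}

\subsection{Second-order bounds with a fixed learning rate}

For the linear game we use gains of the form $1+\eta r_{i,t}$, together with a quadratic
estimate of their logarithm. This is the method of the \texttt{prod} forecaster of
\citet{CMS07}, applied to excess payoffs as in \citet{GSE14}. The lower bounds will need
the estimate in the other direction as well.

\begin{lemma}
\label{l:log}
If $|z|\le\eta<1$, then
$\displaystyle \frac{z^2}{2(1+\eta)}\le z-\ln(1+z)\le\frac{z^2}{2(1-\eta)}$.
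\end{lemma}

\begin{proof}
We have $z-\ln(1+z)=z^2\int_0^1 s\,(1+sz)^{-1}\,ds$, and $1-\eta\le1+sz\le1+\eta$.
\end{proof}

\begin{theorem}
\label{t:fixed}
Let $b>0$ and $a\in\R^N$, and suppose that $\exp\bigl(-\frac{2b}{1+2b}\,a\bigr)\in\bS$.
Then some forecaster for the linear game guarantees
\[
R_{i,n}\le a_i+b\,Q_{i,n}\qquad\text{for all $i$ and $n$.}
\]
In particular one may take $a_i=\Lambda(G)/(2b)+\Lambda(G)$ for all $i$.
\end{theorem}

\begin{proof}
Let $\eta=2b/(1+2b)$, so that $\eta/(2(1-\eta))=b$. Run the strategy of
Theorem~\ref{t:betting} for $w=e^{-\eta a}$, play $p_t=q_t$, and return the gains
$g_{i,t}=1+\eta r_{i,t}$. These are positive because $|r_{i,t}|\le1$, and $\hg_t=1$
because $\sum_{i\in A_t}p_{i,t}r_{i,t}=0$. By Lemma~\ref{l:log},
\[
\eta R_{i,n}-\eta b\,Q_{i,n}\le\sum_{t=1}^n\ln(1+\eta r_{i,t})=\ln W_{i,n}\le\eta a_i~.
\]
The last claim follows from Lemma~\ref{l:region}(c).
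\end{proof}

If a bound $Q$ is given in advance, optimizing over $b$ yields
$R_{i,n}\le\sqrt{2\Lambda(G)Q}+\Lambda(G)$ whenever $Q_{i,n}\le Q$.

\subsection{Unknown quadratic variation}

To avoid tuning we let each expert average over learning rates, following \citet{KE15}.
We state the result as a reduction, because we shall apply it to two betting strategies.

\begin{theorem}
\label{t:adaptive}
Suppose that a betting strategy guarantees $W_{i,n}\le C_i$ for all $i$ and $n$, in every
play in which $g_{i,t}\le\frac32\,\hg_t$ for all $t$ and $i\in A_t$. Then some forecaster
for the linear game guarantees, for all $i$ and $n$,
\[
R_{i,n}\le3\sqrt{Q_{i,n}L_{i,n}}+2L_{i,n}~,\qquad
L_{i,n}=\ln C_i+2\ln\Bigl(2+\tfrac12\log_2(1+Q_{i,n})\Bigr)~.
\]
In particular this holds with $\ln C_i=\Lambda(G)$.
\end{theorem}

\begin{proof}
For $k\ge1$ let $\eta_k=2^{-k}$ and $\pi_k=1/(k(k+1))$, so that $\sum_k\pi_k=1$. Define
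\[
P_{i,t}^{(k)}=\prod_{s=1}^t(1+\eta_kr_{i,s})~,\qquad
U_{i,t}=\sum_{k\ge1}\pi_kP_{i,t}^{(k)}~,\qquad
\overline\eta_{i,t}=\frac{\sum_{k\ge1}\pi_k\eta_kP_{i,t-1}^{(k)}}{U_{i,t-1}}~.
\]
Then $U_{i,0}=1$, $0<\overline\eta_{i,t}\le1/2$, and
$U_{i,t}=U_{i,t-1}(1+\overline\eta_{i,t}r_{i,t})$.

When the betting strategy proposes $q_t$, the forecaster plays
$p_{i,t}\propto q_{i,t}\overline\eta_{i,t}$ on $A_t$ and returns the gains
$g_{i,t}=1+\overline\eta_{i,t}r_{i,t}\in[1/2,3/2]$. The sum
$\sum_iq_{i,t}\overline\eta_{i,t}r_{i,t}$ is a multiple of $\sum_ip_{i,t}r_{i,t}=0$. Hence
$\hg_t=1$ and $U_{i,n}=W_{i,n}\le C_i$. Keeping one term of $U_{i,n}$, and using
Lemma~\ref{l:log} with $\eta=1/2$, we get
\begin{equation}
\label{e:everyk}
R_{i,n}\le\frac{\ln C_i+\ln\bigl(k(k+1)\bigr)}{\eta_k}+\eta_kQ_{i,n}
\qquad\text{for every }k\ge1~.
\end{equation}
Write $Q=Q_{i,n}$ and $L=L_{i,n}$. Since $C_i\ge W_{i,0}=1$, we have $L>1$. Let $k$ be the
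least positive integer with $\eta_k^2Q\le L$. Then $\eta_kQ\le\sqrt{QL}$. Moreover, either
$k=1$ or $2^{k-1}<\sqrt{Q/L}$. In both cases $k+1\le2+\frac12\log_2(1+Q)$, so the
numerator in~\eqref{e:everyk} is at most $L$. In both cases also
$L/\eta_k\le\max\{2L,\,2\sqrt{QL}\}$. This proves the bound. The last claim follows from
Theorem~\ref{t:betting} with $w=\lambda(G)\one$.
\end{proof}

\begin{remark}
\label{r:finite}
If no expert is awake more than $T$ times, the proof uses only the rates with
$k\le1+\frac12\log_2(1+T)$. The others may be replaced by $0$. The reduction then costs
$O(\log T)$ operations per awake expert.
\end{remark}

\subsection{A polynomial-time strategy}

The rule~\eqref{e:alg} involves sums over all independent sets. When the gains are
bounded, it suffices to use independent sets of logarithmic size, at a small cost in the
guarantee. The construction is an on-line version of the shattering argument of
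\citet{Bec91} and \citet{Alo91} for the algorithmic local lemma.

\begin{theorem}
\label{t:fast}
Assume that $\Delta\ge2$, and let $c\ge1$ be an integer. There is a betting strategy that
guarantees
\[
W_{i,n}\le2B\,\Delta^{10+c}\log_2(2N)\qquad\text{for all $i$ and $n$,}
\]
in every play in which $g_{i,t}\le B\,\hg_t$ for all $t$ and $i\in A_t$. After a
preprocessing of $G$ in time polynomial in $N$, it uses $O(\Delta N^{8/c}\log N)$
arithmetic operations per round.
\end{theorem}

The proof is given in the Appendix. Together with Theorem~\ref{t:adaptive} and
Remark~\ref{r:finite}, it gives an efficient forecaster for the linear game with
$\ln C_i=O(c\ln\Delta+\ln\ln N)$. The proof of Corollary~\ref{c:mixable} shows that it
also applies to bounded mixable losses, such as the square loss.

\section{Lower bounds}
\label{s:lower}

We now show that Shearer's region cannot be enlarged. Nothing is assumed about the form of
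the forecaster. The following lemma is the common part of the two proofs. The limit that
it constructs plays the role of the extremal distribution of \citet{She85}, in which
adjacent events never occur together.

\begin{lemma}
\label{l:martingale}
Let $A_1,A_2,\ldots$ be a fixed sequence in $\cA$. Let $m_1,m_2,\ldots$ be random vectors
in $(0,\infty)^N$, adapted to a filtration $(\cF_t)$ and each taking finitely many values,
such that
\[
m_{i,t}=1\text{ for }i\notin A_t~,\qquad \E[m_{i,t}\mid\cF_{t-1}]\ge1\text{ for }i\in A_t~.
\]
Let $w\in[0,\infty)^N$ and $M_{i,n}=w_i\prod_{t=1}^nm_{i,t}$. Assume that, almost surely,
\begin{enumerate}
\item[(i)] $M_{i,n}\le1$ for all $i$ and all $n\ge0$;
\item[(ii)] there is no edge $\{i,j\}$ of $G$ for which both $m_{i,t}\to1$ and
$m_{j,t}\to1$.
\end{enumerate}
Then $w\in\bS$.
\end{lemma}

\begin{proof}
Each $(M_{i,n})_{n\ge0}$ is a bounded submartingale, so it converges almost surely to a
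limit $M_{i,\infty}$. If this limit is positive, then $m_{i,t}\to1$. By (ii), the support
of $M_\infty$ is almost surely an independent set.

Now let
\[
M'_{i,n}=w_i\prod_{t=1}^n\frac{m_{i,t}}{\E[m_{i,t}\mid\cF_{t-1}]}\le M_{i,n}~.
\]
Each $(M'_{i,n})_{n\ge0}$ is a bounded martingale. The limit vector satisfies
$M'_\infty\le M_\infty\le\one$, so its support is independent too.

If $I$ is an independent set, at most one of its members lies in $A_t$. So at most one
factor of $\prod_{i\in I}M'_{i,n}$ changes in each round, and this product is a bounded
martingale. It follows that $Z_U(sM'_n)$ is a bounded martingale, for every
$U\subseteq[N]$ and $0\le s<1$. For a vector $z$ with independent support we have
$Z_U(z)=\prod_{i\in U}(1-z_i)$. Therefore
\[
Z_U(sw)=\E\,Z_U(sM'_\infty)=\E\prod_{i\in U}\bigl(1-sM'_{i,\infty}\bigr)\ge(1-s)^{|U|}>0~.
\]
Thus $sw\in\cS$ for all $0\le s<1$.
\end{proof}

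Both applications use the same schedule of awake sets. We run cyclically through the edges
of $G$. In a round devoted to the edge $\{u,v\}$, the awake set is a fixed member of $\cA$
that contains $u$ and $v$. If $G$ has no edges, then $\bS=[0,1]^N$, and the necessary
conditions below follow from the case $n=0$ of the regret bounds. So we may assume in the
proofs that $G$ has an edge.

\subsection{The optimal regret for mixable losses}

For a finite outcome space and $\eta>0$, let
\[
E_\eta=\bigl\{z\in(0,\infty)^{\cY}\,:\,\text{there is }f\in\cD\text{ with }
z_y\le e^{-\eta\ell(f,y)}\text{ for all }y\in\cY\bigr\}~.
\]
If $E_\eta$ is convex, then the loss is $\eta$-mixable. We call the loss \emph{closed} if
$E_\eta$ is closed in $(0,\infty)^{\cY}$. This standard condition does not depend on
$\eta$. It holds for every continuous loss on a compact set $\cD$. It also holds for the
logarithmic loss on the positive probability vectors, for which
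$E_1=\{z>0:\sum_yz_y\le1\}$.

\begin{theorem}
\label{t:main}
Consider a closed loss on a finite outcome space, and suppose that $\eta\in(0,\infty)$ is
the largest number for which it is $\eta$-mixable. Then, for every family $\cA$, a vector
$\rho\in\R^N$ is achievable if and only if
\[
\bigl(e^{-\eta\rho_1},\ldots,e^{-\eta\rho_N}\bigr)\in\bS~.
\]
In particular, the least regret that can be guaranteed against all experts is
$\Lambda(G)/\eta$.
\end{theorem}

\begin{proof}
Sufficiency is Corollary~\ref{c:mixable}, and the last claim follows from the first by
Lemma~\ref{l:region}(c). To prove necessity, fix a forecaster that achieves $\rho$ and a
number $\theta>\eta$. We show that $e^{-\theta\rho}\in\bS$. Letting $\theta$ decrease to
$\eta$ then completes the proof.

We first choose the advice. The set $E=E_\theta$ is not convex, so it contains two points
$\alpha'$ and $\beta'$ whose segment leaves $E$. Since $E$ is closed and is stable under
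lowering coordinates, we may lower $\alpha'$ slightly and assume in addition that
$\alpha'_y\ne\beta'_y$ for all $y$. The part of the segment outside $E$ is relatively
open. Let $\alpha$ and $\beta$ be the endpoints of one of its components. Then:
\begin{itemize}
\item[--] $\alpha,\beta\in E$, so there are $f,f'\in\cD$ with
$\alpha_y\le e^{-\theta\ell(f,y)}$ and $\beta_y\le e^{-\theta\ell(f',y)}$ for all $y$;
\item[--] $s\alpha+(1-s)\beta\notin E$ for $0<s<1$;
\item[--] $\alpha_y\ne\beta_y$ for all $y$, because $\alpha-\beta$ is a nonzero multiple of
$\alpha'-\beta'$.
\end{itemize}
In a round devoted to $\{u,v\}$, expert $u$ advises $f$ and all other awake experts advise
$f'$.

Next we choose the outcome. Let $\gamma_y=e^{-\theta\ell(\hf_t,y)}$, where $\hf_t$ is the
forecaster's prediction. For $0<s<1$ the point $s\alpha+(1-s)\beta$ is outside $E$, so it
exceeds $\gamma$ in some coordinate. By continuity in $s$,
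\[
\min_{0\le s\le1}\ \max_{y\in\cY}\ \frac{s\alpha_y+(1-s)\beta_y}{\gamma_y}\ge1~.
\]
By the minimax theorem, there is a probability distribution $\mu_t$ on $\cY$ such that
\begin{equation}
\label{e:mu}
\sum_y\mu_t(y)\frac{\alpha_y}{\gamma_y}\ge1\qquad\text{and}\qquad
\sum_y\mu_t(y)\frac{\beta_y}{\gamma_y}\ge1~.
\end{equation}
The environment draws $y_t$ from $\mu_t$.

Put $m_{u,t}=\alpha_{y_t}/\gamma_{y_t}$, put $m_{i,t}=\beta_{y_t}/\gamma_{y_t}$ for the
other experts $i\in A_t$, and put $m_{i,t}=1$ for $i\notin A_t$. We apply
Lemma~\ref{l:martingale} with $w=e^{-\theta\rho}$ and the filtration generated by the
outcomes. The condition on the expectations is~\eqref{e:mu}. For $i\in A_t$ we have
\[
m_{i,t}\le\exp\Bigl(\theta\bigl(\ell(\hf_t,y_t)-\ell(f_{i,t},y_t)\bigr)\Bigr)~.
\]
Hence $M_{i,n}\le e^{\theta(R_{i,n}-\rho_i)}\le1$, which is (i). In each of the infinitely
many rounds devoted to $\{u,v\}$, the ratio $m_{u,t}/m_{v,t}$ belongs to the finite set
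$\{\alpha_y/\beta_y:y\in\cY\}$, which does not contain $1$. This gives (ii).
\end{proof}

The theorem shows in particular that only pairs matter. Allowing all cliques of $G$ as
awake sets costs no more than allowing only its edges.

\subsection{The optimal constant in second-order bounds}

For linear payoffs the environment does not even need to see the forecaster's moves.

\begin{theorem}
\label{t:lowerlin}
Let $0<b<1/4$ and $a\in\R^N$. If some forecaster for the linear game guarantees
$R_{i,n}\le a_i+b\,Q_{i,n}$ for all $i$ and all $n\ge0$, then
$\exp\bigl(-\frac{2b}{1-2b}\,a\bigr)\in\bS$. In particular,
$\max_ia_i\ge\Lambda(G)/(2b)-\Lambda(G)$.
\end{theorem}

\begin{proof}
Let $\eta=2b/(1-2b)<1$, so that $\eta/(2(1+\eta))=b$. Let $\sigma_1,\sigma_2,\ldots$ be
independent uniform signs. In a round devoted to $\{u,v\}$, set $x_{u,t}=\sigma_t$ and give
payoff $0$ to all other awake experts. Then $r_{u,t}=\sigma_t(1-p_{u,t})$, and
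$r_{i,t}=-\sigma_tp_{u,t}$ for the other experts $i\in A_t$.

We apply Lemma~\ref{l:martingale} with $m_{i,t}=1+\eta r_{i,t}$ and $w=e^{-\eta a}$. The
conditional expectation of $m_{i,t}$ is $1$. By Lemma~\ref{l:log},
\[
\ln M_{i,n}\le-\eta a_i+\eta R_{i,n}-\eta b\,Q_{i,n}\le0~,
\]
which is (i). In each round devoted to $\{u,v\}$ we have $|m_{u,t}-m_{v,t}|=\eta$, which
gives (ii). Thus $e^{-\eta a}\in\bS$. By parts (b) and (c) of Lemma~\ref{l:region}, this
implies $\eta\max_ia_i\ge\Lambda(G)$.
\end{proof}

\subsection{Unknown overlap graph}

Our forecasters need to know $G$. A bound on its degree is not enough.

\begin{proposition}
\label{p:unknown}
Let $N=2^d$ and $0<\varepsilon<1/2$, and consider the logarithmic loss with two outcomes.
Against any forecaster that is not given $\cA$, the environment can force a regret of at
least $\ln N+d\ln(1-\varepsilon)$. It can do so with two experts awake in each round, the
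pairs used forming a tree of maximum degree $d$.
\end{proposition}

\begin{proof}
The environment holds a knockout tournament with $d$ stages. In each match, two experts
give probability $1-\varepsilon$ to opposite outcomes. The environment picks an outcome to
which the forecaster gave probability at most $1/2$. The expert who favored this outcome
advances, and the regret against it grows by at least $\ln(2(1-\varepsilon))$. The winner
of the tournament plays $d$ matches.
\end{proof}

Had the tree been announced, the regret would have been at most $1+\ln(1+\log_2N)$, as we
show next.

\section{Using the degrees of the overlap graph}
\label{s:degrees}

We turn the previous results into explicit bounds (Section~\ref{s:explicit}), and apply
them to overlapping groups (Section~\ref{s:groups}) and to bandit feedback
(Section~\ref{s:bandit}).

\subsection{Explicit bounds}
\label{s:explicit}

Let $\Delta_i$ be the largest degree of an expert in $\Gamma(i)$. The next statement is the
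usual local lemma, written for the polynomials $Z_U$. Its proof is in the Appendix.

\begin{lemma}
\label{l:lll}
The vector $w$ with coordinates $w_i=1/\bigl(e(\Delta_i+1)\bigr)$ lies in $\cS$.
\end{lemma}

\begin{corollary}
\label{c:degree}
For an $\eta$-mixable loss, the regrets $\rho_i=\bigl(1+\ln(\Delta_i+1)\bigr)/\eta$ are
achievable. The bound of Theorem~\ref{t:adaptive} holds with $C_i=e(\Delta_i+1)$. Moreover
$\Lambda(G)\le1+\ln(\Delta+1)$, and $\Lambda(G)\ge\ln\Delta-\ln\ln\Delta$ if $\Delta\ge3$.
\end{corollary}

\begin{proof}
The upper bounds follow from Lemma~\ref{l:lll}, together with Lemma~\ref{l:region},
Theorem~\ref{t:betting} and Corollary~\ref{c:mixable}.

For the lower bound, note that $G$ contains a star $H$ with $\Delta$ leaves, not
necessarily induced. A forecaster for the family of all cliques of $G$ is also a
forecaster for the family of edges of $H$. Theorem~\ref{t:main}, applied to the
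logarithmic loss, therefore gives $\Lambda(G)\ge\Lambda(H)$. For the star,
$Z(z\one)=(1-z)^\Delta-z$. At $z=(\ln\Delta)/\Delta$ we have $(1-z)^\Delta<1/\Delta<z$.
Hence $\lambda(H)<(\ln\Delta)/\Delta$.
\end{proof}

The worst case can be given exactly. \citet{She85} proved that, for $\Delta\ge2$, the
infimum of $\lambda(G)$ over the graphs of maximum degree at most $\Delta$ is
$(\Delta-1)^{\Delta-1}/\Delta^\Delta$. By Theorem~\ref{t:main}, the supremum over these
graphs of the minimax regret for the logarithmic loss is
\[
\Delta\ln\Delta-(\Delta-1)\ln(\Delta-1)~.
\]
For $\Delta=2$ this is $\ln4$.

For comparison, consider the rule $q_{i,t}\propto w_{i,t}$ on a connected graph whose edges
are the awake sets. This rule preserves the total weight. With the logarithmic loss, the
environment can move almost all of that weight along a spanning tree to the expert with the
smallest prior. The regret against this expert then approaches $\ln N$ or more.

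\subsection{Overlapping groups}
\label{s:groups}

Suppose that each round comes with a context, and that there are $K$ ordinary experts. We
are given finitely many sets of contexts, called groups. For each group and each expert,
we want a small regret on the rounds whose context lies in the group. The reduction of
\citet{BL20} gives bounds in which $\ln N$ becomes $\ln K$ plus the logarithm of the number
of groups. Only the number of overlaps is needed.

\begin{corollary}
\label{c:groups}
Assume that each group intersects at most $D$ other groups. For an $\eta$-mixable loss,
there is a forecaster whose regret on every group, against every expert, is at most
\[
\frac{1+\ln K+\ln(D+1)}{\eta}~.
\]
For linear payoffs, the bound of Theorem~\ref{t:adaptive} holds on every group with
$C_i=eK(D+1)$.
\end{corollary}

\begin{proof}
Create one sleeping expert for each pair of a group and an expert, awake when the context
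lies in the group. Rounds whose context lies in no group are ignored. The overlap graph has
maximum degree at most $K(D+1)-1$, and Corollary~\ref{c:degree} applies.
\end{proof}

For example, let the pixels of an image be predicted in an order chosen by the environment,
and let the groups be all $h\times h$ squares. For the logarithmic loss, the regret on every
square is at most $1+\ln K+2\ln(2h-1)$, whatever the size of the image.

\subsection{Extension to bandit feedback}
\label{s:bandit}

Now let the payoffs lie in $[-1,0]$. In round $t$ the environment fixes $A_t$ and the
payoffs, and the forecaster draws an expert $I_t\in A_t$ and sees only $x_{I_t,t}$. With at
most $m$ experts awake at a time, \citet{NM24} obtain a regret of order
$\sqrt{mn\ln N}$ after $n$ rounds. We use the importance-weighted estimates of
\citet{ACFS02} as gains in the betting game.

\begin{corollary}
\label{c:bandit}
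Assume that $|A_t|\le m$ for all $t$, and that no expert is awake more than $T$ times. Then
some forecaster satisfies, for all $i$ and $n$,
\[
\E\sum_{t\le n\,:\,i\in A_t}\bigl(x_{i,t}-x_{I_t,t}\bigr)\le
\sqrt{2mT\bigl(1+\ln(\Delta+1)\bigr)}~.
\]
\end{corollary}

\begin{proof}
Let $L=1+\ln(\Delta+1)$ and $\eta=\sqrt{2L/(mT)}$. Run $\texttt{shearer}(e^{-L}\one)$,
whose probabilities are positive, and draw $I_t$ from $q_t$. Let
$\widetilde x_{i,t}=x_{i,t}/q_{i,t}$ if $i=I_t$, and $\widetilde x_{i,t}=0$ otherwise.
Return the gains $g_{i,t}=e^{\eta\widetilde x_{i,t}}$. Since $e^z\le1+z+z^2/2$ for $z\le0$,
\[
\ln\hg_t\le\eta\,x_{I_t,t}+\frac{\eta^2}{2\,q_{I_t,t}}~.
\]
The bound $\ln W_{i,n}\le L$ therefore gives
\[
\sum_{t\le n\,:\,i\in A_t}\bigl(\widetilde x_{i,t}-x_{I_t,t}\bigr)\le
\frac L\eta+\frac\eta2\sum_{t\le n\,:\,i\in A_t}\frac1{q_{I_t,t}}~.
\]
Given everything before the draw, $\widetilde x_{i,t}$ has mean $x_{i,t}$ and
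$1/q_{I_t,t}$ has mean $|A_t|$. The expected regret is thus at most $L/\eta+\eta mT/2$.
\end{proof}

\section{Discussion and open problems}

For sleeping experts with a known family of awake sets, the role of a prior is played by a
point of Shearer's region. This is exact for mixable losses (Theorem~\ref{t:main}), and it
is exact for second-order bounds as the coefficient of the quadratic variation tends to
zero (Theorems~\ref{t:fixed} and~\ref{t:lowerlin}). In both cases $\ln N$ is replaced by
$\Lambda(G)$, which is determined by the maximum degree up to a doubly logarithmic term.

The two betting strategies have different merits. The strategy \texttt{shearer} attains
every point of the region and accepts unbounded gains, but its direct implementation takes
exponential time. The strategy of Theorem~\ref{t:fast} is efficient, and its exponent
$\ln C_i$ is within a constant factor of $\Lambda(G)$ when $\Delta$ is at least a fixed
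positive power of $\ln N$. For smaller degrees it does not remove the dependence on $N$.

The following questions remain open.
\begin{itemize}
\item[--] Find a polynomial-time betting strategy that keeps every wealth below a
polynomial in $\Delta$, with no dependence on $N$.
\item[--] Determine the minimax regret of the linear game, for each graph, when every
expert is awake at most $T$ times. Theorem~\ref{t:fixed} gives
$\sqrt{2\Lambda(G)T}+\Lambda(G)$. Theorem~\ref{t:lowerlin} does not show that this has the
right order for every graph, because its proof uses arbitrarily long plays.
\item[--] Characterize the achievable regrets when the order of the awake sets is also
constrained, for instance by a finite automaton. This would include the time intervals of
\citet{AKCV16}.
\end{itemize}

\appendix

\section*{Proof of Theorem~\ref{t:fast}}

Let $\theta=\Delta^{8+c}$, and let $k$ be the least positive integer with
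$\Delta^{ck}\ge N$. Then $k\le\log_2(2N)$ and $\Delta^{8(k-1)}\le N^{8/c}$.

Let $H$ be the graph that joins two distinct experts when their distance in $G$ is at most
$4$. Its maximum degree is at most $\Delta^4$. A \emph{cluster} is a set of $k$ experts
that is independent in $G$ and connected in $H$. A cluster containing $i$ is the vertex set
of a walk of $2(k-1)$ steps in $H$ from $i$, obtained by going around a spanning tree. So
each expert lies in at most $\Delta^{8(k-1)}\le N^{8/c}$ clusters, and all clusters can be
listed in time polynomial in $N$. Their total number is at most
\begin{equation}
\label{e:count}
N\Delta^{8(k-1)}\le\Delta^{ck+8(k-1)}<\theta^k~.
\end{equation}

The strategy keeps two positive numbers $u_i$ and $v_i$ for each expert, both initially
equal to $1$. An expert is \emph{rich} if $u_i\ge\theta$. There are two kinds of rounds.
\begin{enumerate}
\item[(1)] If $A_t$ contains no rich expert, compute
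\[
\phi_i=\sum_{\text{clusters }J\ni i}\ \prod_{j\in J}u_j\qquad\text{for }i\in A_t~,
\]
and play $q_{i,t}\propto\phi_i$. If all these $\phi_i$ vanish, play the uniform
distribution. Then multiply $u_i$ by $g_{i,t}/\hg_t$ for each $i\in A_t$.
\item[(2)] If $A_t$ contains a rich expert, play $q_{i,t}\propto v_i$. Then multiply $v_i$
by $g_{i,t}/\hg_t$ for each $i\in A_t$.
\end{enumerate}
Since $|A_t|\le\Delta+1$, a round takes $O(\Delta N^{8/c}k)$ operations. At all times the
wealth of expert $i$ equals $u_iv_i$. We bound the two factors separately.

The number $u_i$ changes only while $i$ is not rich, and it is then multiplied by at most
$B$. Also $B\ge1$, because $\hg_t$ is an average of the gains. Hence $u_i\le B\theta$, and
a rich expert stays rich.

To bound $v_i$, we first show that no cluster consists of rich experts only. Consider
\[
\Phi=\sum_{\text{clusters }J}\ \prod_{j\in J}u_j~.
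\]
A cluster meets the clique $A_t$ in at most one expert. So a round of the first kind
changes $\Phi$ by $\sum_{i\in A_t}\phi_i\,(g_{i,t}/\hg_t-1)=0$. A round of the second kind
does not change $\Phi$ either. By~\eqref{e:count} we always have $\Phi<\theta^k$, while a
cluster of rich experts would contribute at least $\theta^k$.

Now fix $n$, and consider the experts that are rich after round $n$. Join two of them if
their distance in $G$ is at most $2$, and let $D_1,D_2,\ldots$ be the connected components.
Write $\Gamma(D)=\bigcup_{i\in D}\Gamma(i)$. The sets $\Gamma(D_1),\Gamma(D_2),\ldots$ are
pairwise disjoint. In each round $t\le n$ of the second kind, $A_t$ contains a rich expert,
and so it lies inside one of these sets. Such a round preserves $\sum_{i\in A_t}v_i$. It
follows that after round $n$
\begin{equation}
\label{e:conserve}
\sum_{i\in\Gamma(D_j)}v_i=|\Gamma(D_j)|\qquad\text{for each }j~,
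\end{equation}
and that $v_i=1$ for the experts outside all these sets.

It remains to bound $|\Gamma(D_j)|$. Let $I$ be a maximal independent subset of $D_j$.
Every member of $D_j$ is within distance $1$ of $I$. Since $D_j$ is connected by steps of
length at most $2$, the set $I$ is connected in $H$. If $|I|\ge k$, then $I$ has a subset
of size $k$ that is connected in $H$, and this subset is a cluster of rich experts. Hence
$|I|<k$. Every member of $\Gamma(D_j)$ is within distance $2$ of $I$, so
$|\Gamma(D_j)|\le k(1+\Delta^2)\le2k\Delta^2$.

By~\eqref{e:conserve} we have $v_i\le2k\Delta^2$ for every $i$. Therefore
\[
W_{i,n}=u_iv_i\le B\theta\cdot2k\Delta^2\le2B\,\Delta^{10+c}\log_2(2N)~.
\]
This proves the theorem.\qed

\section*{Proof of Lemma~\ref{l:lll}}

Let $\xi_i=1/(\Delta_i+1)$, and let $d_i$ be the degree of $i$. Every neighbor $j$ of $i$
has $\Delta_j\ge d_i$. Hence
\[
\prod_{j\in\Gamma(i)\setminus\{i\}}(1-\xi_j)\ge\Bigl(1-\frac1{d_i+1}\Bigr)^{d_i}>\frac1e~,
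\]
where the empty product is $1$. We prove by induction on $|U|$ that $Z_U(w)>0$, and that
\[
Z_U(w)>(1-\xi_i)\,Z_{U\setminus\{i\}}(w)\qquad\text{for all }i\in U~.
\]
For $U=\emptyset$ we have $Z_U=1$. Otherwise let $i\in U$. Remove the neighbors of $i$ from
$U\setminus\{i\}$ one at a time, and apply the induction hypothesis at each step. This gives
\[
Z_{U\setminus\{i\}}(w)\ge Z_{U\setminus\Gamma(i)}(w)\prod_{j\in\Gamma(i)\setminus\{i\}}(1-\xi_j)
>\frac1e\,Z_{U\setminus\Gamma(i)}(w)~.
\]
By~\eqref{e:rec}, and since $ew_i=\xi_i\le1$,
\[
Z_U(w)=Z_{U\setminus\{i\}}(w)-w_i\,Z_{U\setminus\Gamma(i)}(w)>(1-\xi_i)\,Z_{U\setminus\{i\}}(w)\ge0~.
\]
This completes the induction.\qed

\end{document}
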